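\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title[Meromorphic solutions]{Meromorphic solutions to the KdV equation with arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37K15, 35Q53, 35B65}
\keywords{Korteweg-de Vries equation, inverse scattering transform, meromorphic solution, Fredholm determinant, $\db$-problem.}

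\begin{abstract}
We show that every real or complex $q\in H^{-1}_{\loc}(\R)$ is the initial value of a global solution to the KdV equation which, at each positive time, is meromorphic in the space variable on the whole complex plane. No decay, growth or semiboundedness condition is imposed at either end of the line. The solution is given by a Fredholm determinant. It may have real poles, but they leave every bounded interval as $t\downarrow0$, and the initial value is attained strongly. Such solutions are not unique: those with a given initial value approximate the solution of any problem with compactly supported data.
\end{abstract}

\maketitle

\section{Introduction and statements of main results}

Dispersion can turn rough data into smooth solutions, and for integrable equations the smoothing may go as far as meromorphy in the whole plane. This paper deals with the following question, raised by Rybkin \cite[Problem 1]{Ry13}.

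\begin{problem}\label{pb}
For which (non-smooth) $q$ does the Cauchy problem
\begin{equation}\label{kdv}
\partial_tu-6u\partial_zu+\partial_z^3u=0,\qquad u|_{t=0}=q,
\end{equation}
have a solution that is meromorphic in $z$ at every time $t>0$?
\end{problem}

The answers known to us for rough data restrict $q$ at both ends of the line. Building on \cite{Tarama,Ry10,Ry11}, Rybkin \cite{Ry13} treated real $q\in L^1_{\loc}$ such that
\begin{equation}\label{old}
\inf\operatorname{Spec}(-\partial_x^2+q)>-\infty,\qquad
\int_x^\infty|q|=O(e^{-cx^\varepsilon}),\quad x\to+\infty .
\end{equation}
He obtained a determinant solution which is meromorphic on $\C$ if $\varepsilon>1/2$ and on a strip if $\varepsilon=1/2$. For $\varepsilon<1/2$ he obtained Gevrey regularity under an invertibility assumption. Grudsky and Rybkin \cite{GR15} later proved that these solutions have no real poles. Grudsky, Remling and Rybkin \cite{GRR} admitted $H^{-1}_{\loc}$ data that vanish on a right half line and generate a nonnegative Schr\"odinger operator. For analytic data, Domrin \cite{Dom10,Dom21} showed that every local holomorphic solution extends meromorphically in $z$ and has an entire $\tau$-function.

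Even if analyticity is not asked for, the existence theorems we know require some control at infinity. They cover $H^{-1}(\R)$ \cite{KV}, step-like data \cite{GR20}, white noise \cite{KMV}, bounded smooth data \cite{Kot,Wang}, and several classes of smooth data of at most polynomial growth \cite{Bon,KPV,KKZ}.

Our only assumption is local.

\begin{condition}\label{hyp}
$q\in H^{-1}_{\loc}(\R)$, that is, $q=\sigma'$ for some complex-valued $\sigma\in L^2_{\loc}(\R)$.
\end{condition}

Every locally integrable function qualifies. Since $u$ is allowed to have poles, we specify what is meant by a solution.

\begin{definition}\label{def}
A \emph{meromorphic solution} of \eqref{kdv} is a function $u=-2\partial_z^2\log\tau$, where $\tau\in C^\infty(\C\times(0,\infty))$ is entire in $z$, such that
\begin{enumerate}
\item $\tau(\cdot,t)\not\equiv0$ for every $t>0$, and $u$ satisfies the KdV equation wherever $\tau\ne0$;
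\item for every $l>0$ there is $t_0>0$ such that $\tau\neq0$ on $[-l,l]\times(0,t_0]$, and $u(\cdot,t)\to q$ in $H^{-1}(-l,l)$ as $t\downarrow0$.
\end{enumerate}
We call $u$ real if $\tau$ is real for real $z$.
\end{definition}

Our first result says that the answer to Problem \ref{pb} is all of $H^{-1}_{\loc}$.

\begin{theorem}\label{thm1}
Under Hypothesis \ref{hyp}, the problem \eqref{kdv} has a meromorphic solution
\begin{equation}\label{det}
u(z,t)=-2\partial_z^2\log\det(1+\M(z,t)),\qquad z\in\C,\ t>0,
\end{equation}
where $\M(z,t)$ is the trace class operator of Proposition \ref{prM}. The solution can be chosen so that, in addition,
\begin{enumerate}
\item if $q$ is real, then $u$ is real;
\item if $q\in H^j_{\loc}$ for a given integer $j\ge0$, then $u(\cdot,t)\to q$ in $H^j(-l,l)$ for every $l$;
\item if $q\in C^\infty$, then $u\in C^\infty([-l,l]\times[0,t_0])$ for $l,t_0$ as in Definition \ref{def}.
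\end{enumerate}
\end{theorem}

The second result describes the freedom in choosing $u$. Let $p\in H^{-1}(\R)$ have compact support and let $R$ be its right reflection coefficient, see \eqref{scat}. Put $\tau_p=\det(1+\mathbb H_p)$ and $u_p=-2\partial_z^2\log\tau_p$, where $\mathbb H_p(z,t)$ is the Hankel operator on $L^2(0,\infty)$ with the kernel
\begin{equation}\label{hankel}
\frac1{2\pi i}\int_{\Re\kappa=h}R(\kappa)\,e^{8\kappa^3t-2\kappa z-\kappa(x+y)}\,d\kappa
\end{equation}
and $h$ is large. For real $p\in L^1$, $u_p$ is the classical inverse scattering solution with initial value $p$, and $\tau_p\ne0$ on $\R\times(0,\infty)$; see \cite{Mar86,GR15}.

\begin{theorem}\label{thm2}
Assume Hypothesis \ref{hyp} and let $p\in H^{-1}(\R)$ have compact support. For all small $\delta>0$ there are meromorphic solutions $u^\delta=-2\partial_z^2\log\tau^\delta$ of the form \eqref{det}, all with initial value $q$ and real if $p,q$ are real, such that the following holds as $\delta\to0$.
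\begin{enumerate}
\item $\tau^\delta\to\tau_p$ uniformly on compact subsets of $\C\times(0,\infty)$.
\item Suppose that $p=q$ on $(-L,L)$ for a given $L$, that $l<L$, and that $\tau_p\ne0$ on $[-l,l]\times(0,t_0]$. Then $\tau^\delta\neq0$ on this set for small $\delta$, and
\[
\sup_{0<t\le t_0}\|u^\delta(\cdot,t)-u_p(\cdot,t)\|_{H^{-1}(-l,l)}\to0 .
\]
\end{enumerate}
\end{theorem}

Theorem \ref{thm1} removes both conditions in \eqref{old} from the existence statement of \cite[Theorem 1.2]{Ry13} and keeps the conclusion that was previously available only for $\varepsilon>1/2$. This generality has a price. Real poles are not excluded, although for real $q\in L^1_{\loc}$ they can be kept out of any prescribed bounded region (Corollary \ref{cor1}). The solution is also not unique (Corollary \ref{cor2}). In particular, we do not claim that the solution obtained in \cite{Ry13,GR15} by truncating $q$ is meromorphic on $\C$ when $\varepsilon\le1/2$.

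The proof starts from the fact that $q$ determines its two Weyl functions asymptotically, to all exponential orders, through the local amplitudes of Simon \cite{Sim99}. The Laplace transforms of these amplitudes diverge in general. We sum them by a variant of Ritt's device \cite{Ritt}, with convergence factors whose singularities lie on three rays along which the KdV exponential decays. The result is converted into a $\db$-dressing problem in the sense of Zakharov and Manakov \cite{ZM}.

Section 2 collects notation and estimates for Jost solutions. Section 3 constructs a substitute for the reflection coefficient. Section 4 studies the corresponding Marchenko operator. The theorems are proved in Section 5, and Section 6 contains remarks, corollaries and open problems.

\section{Notation and preliminaries}

We write $a\lesssim b$ for $a\le Cb$. The spectral parameter is $\kappa$ (the usual momentum is $i\kappa$), $dA$ is area measure, and $\db=\partial/\partial\bar\kappa$. Limits as $\kappa\to\infty$ are uniform in the region considered. Primitives of real potentials are taken real.

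As in \cite{SS}, put $y^{[1]}=y'-\sigma y$. The equation $y''=(q+\kappa^2)y$ becomes
\begin{equation}\label{sys}
Y'=\begin{pmatrix}\sigma&1\\ \kappa^2-\sigma^2&-\sigma\end{pmatrix}Y,\qquad Y=\begin{pmatrix}y\\y^{[1]}\end{pmatrix}.
\end{equation}
Its transfer matrix $U(x,\kappa)$ from $0$ to $x$ is entire and even in $\kappa$. The Wronskian $W(Y,Z)=\det(Y,Z)$ of two solutions is independent of $x$.

For $\kappa\ne0$ we expand vectors as
\[
Y=Y_1v_1(\kappa)+Y_2v_2(\kappa),\qquad v_1=(1,-\kappa)^{\top},\quad v_2=(1,\kappa)^{\top}.
\]
We call $Y_1,Y_2$ the \emph{coordinates} of $Y$. For a function of $\kappa$ they are taken at its own argument, so that
\begin{equation}\label{wr}
\begin{aligned}
W(Y(\kappa),Z(\kappa))&=2\kappa\,[Y_1(\kappa)Z_2(\kappa)-Y_2(\kappa)Z_1(\kappa)],\\
W(Y(\kappa),Z(-\kappa))&=2\kappa\,[Y_1(\kappa)Z_1(-\kappa)-Y_2(\kappa)Z_2(-\kappa)].
\end{aligned}
\end{equation}
In coordinates, \eqref{sys} reads
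\begin{equation}\label{diag}
Y_1'=-\kappa Y_1+\sigma Y_2+\frac{\sigma^2}{2\kappa}(Y_1+Y_2),\qquad
Y_2'=\kappa Y_2+\sigma Y_1-\frac{\sigma^2}{2\kappa}(Y_1+Y_2).
\end{equation}
By Gronwall's inequality, the matrix of $U$ in these coordinates satisfies
\begin{equation}\label{U}
\|U(x,\kappa)\|\lesssim_l e^{|x||\Re\kappa|},\qquad |x|\le l,\ |\kappa|\ge1 .
\end{equation}

Let $s\in L^2_{\loc}$ be constant near each of $\pm\infty$. The Jost solutions $f^\pm(x,\kappa)$ are the solutions of \eqref{sys}, with $s$ in place of $\sigma$, for which $y=e^{-\kappa x}$ near $\pm\infty$. They are entire in $\kappa$. We abbreviate $f^\pm(0,\kappa)$ to $f^\pm(\kappa)$.

\begin{lemma}\label{jost}
Let $H>0$ and $\Pi^\pm=\{\pm\Re\kappa\ge-H,\ |\kappa|\ge1\}$. The function
\[
m^\pm(x,\kappa)=e^{\kappa x}\big(f_1^\pm(x,\kappa),f_2^\pm(x,\kappa)\big)-(1,0)
\]
is bounded on $\Pi^\pm$, tends to $0$ as $\kappa\to\infty$ in $\Pi^\pm$, and has uniformly bounded $L^2$ norms on the intersections of $\Pi^\pm$ with vertical lines. All this holds locally uniformly in $x$.
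\end{lemma}

\begin{proof}
The substitution $(x,\kappa)\mapsto(-x,-\kappa)$ reduces the claim to the sign $+$. Let $s=s_\infty$ on $(X,\infty)$ and $|x|\le X$. Then $m^+(X,\kappa)=(s_\infty/2\kappa)(1,-1)$. Integrate \eqref{diag} from $X$ to $x$. Since $e^{-2\kappa(y-x)}$ is bounded for $x\le y\le X$ and $\kappa\in\Pi^+$, we get
\[
|m^+(x,\kappa)|\lesssim\rho(x,\kappa)+\int_x^X(|s|+|s|^2)(y)\,|m^+(y,\kappa)|\,dy,
\]
where
\[
\rho(x,\kappa)=\frac1{|\kappa|}+\Big|\int_x^Xe^{-2\kappa(y-x)}s(y)\,dy\Big| .
\]
Gronwall's inequality allows us to replace $|m^+(y,\kappa)|$ by $\rho(y,\kappa)$ on the right. The function $\rho$ has the three stated properties by the Riemann--Lebesgue lemma and Plancherel's theorem. Hence so does $m^+$.
\end{proof}

If $s$ and $\tilde s$ agree between $0$ and $\pm y$, where $y\ge0$, we may evaluate the Wronskian of their Jost solutions at $x=\pm y$. This gives
\begin{equation}\label{local}
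W(f^\pm(\kappa),\tilde f^\pm(\kappa))=O(|\kappa|e^{-2y|\Re\kappa|}),\qquad\pm\Re\kappa\ge1 .
\end{equation}

Next, let $h\ge2$ and $d=2h+8$. Define
\[
S=\{h\le\Re\kappa\le h+1\},\qquad \Sigma=S\cup\Lambda,
\]
where $\Lambda$ is the closed $1$-neighborhood of the three rays $(-\infty,-d]$ and $e^{\pm i\pi/3}[d,\infty)$. One checks directly that
\begin{equation}\label{geom}
\begin{gathered}
|\Re\kappa|\ge\max(h+3,|\kappa|/3)\quad\text{on }\Lambda,\\
|\kappa+\mu|\ge2,\qquad \Re\kappa^3\le C-|\kappa|^2\quad\text{for }\kappa,\mu\in\Sigma .
\end{gathered}
\end{equation}
Functions on $\Sigma$ are extended by zero. Set
\[
\mathcal Cg(\kappa)=\int_\Sigma\frac{g(\mu)}{\kappa+\mu}\,dA(\mu),\qquad\text{so that}\qquad\db\,\mathcal Cg(\kappa)=\pi g(-\kappa).
\]
As $\Sigma$ is covered by four strips, the integral of $|\kappa+\mu|^{-2}$ over $\{\mu\in\Sigma:|\kappa+\mu|\ge1\}$ is bounded in $\kappa\in\C$. Therefore
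\begin{equation}\label{cauchy}
\sup_\C|\mathcal Cg|\lesssim\|g\|_{L^2}+\|g\|_{L^4}.
\end{equation}
By truncating $g$, we see that for $g\in L^2\cap L^\infty$ the function $\mathcal Cg$ is continuous and vanishes at infinity. With $\mathcal X=L^2(S)\oplus L^1(\Lambda)$ we also have
\begin{equation}\label{X}
\sup_\Sigma|\mathcal Cg|\lesssim\|g\|_{\mathcal X}.
\end{equation}

\section{A regularized reflection coefficient and its analytic structure}

A general $q$ has no reflection coefficient. The following object takes its place.

\begin{definition}\label{defr}
A continuous function $r$ on $\Sigma$ is a \emph{regularized reflection coefficient} of $q=\sigma'$ if
\begin{enumerate}
\item $r$ is bounded, $r\in L^2(S)$, and $r(\kappa)=O(e^{-M|\kappa|})$ on $\Lambda$ for every $M$;
\item there is a smooth $G:\C\to\C^2$ such that
\begin{equation}\label{dbar}
\db G(\kappa)=-\pi r(-\kappa)G(-\kappa),\qquad W(G(\kappa),G(-\kappa))=2\kappa;
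\end{equation}
\item the solution $Y(x,\kappa)=U(x,\kappa)G(\kappa)$ of \eqref{sys} satisfies $e^{\kappa x}(Y_1,Y_2)\to(1,0)$ as $\kappa\to\infty$ in $\C$, locally uniformly in $x\in\R$.
\end{enumerate}
\end{definition}

Fix a compactly supported $p\in H^{-1}(\R)$ and a number $L\ge0$ such that $p=q$ on $(-L,L)$. The choice $L=0$ is always possible. Let $s$ be a primitive of $p$ equal to $\sigma$ on $(-L,L)$, and let $f^\pm$ be its Jost solutions. We have $W(f^\pm(\kappa),f^\pm(-\kappa))=2\kappa$. The transmission coefficient $T$ and the right and left reflection coefficients $R,R_-$ of $p$ are defined by
\begin{equation}\label{scat}
\begin{gathered}
W(f^+(\kappa),f^-(-\kappa))=2\kappa/T(\kappa),\\
T(\kappa)f^-(-\kappa)=f^+(-\kappa)+R(\kappa)f^+(\kappa),\\
T(\kappa)f^+(\kappa)=f^-(\kappa)+R_-(\kappa)f^-(-\kappa).
\end{gathered}
\end{equation}
By \eqref{wr} and Lemma \ref{jost}, in $\Re\kappa\ge1$ the function $1/T-1$ tends to zero at infinity and is uniformly square integrable on vertical lines. Fix $h\ge2$ so that $|1/T-1|\le1/2$ for $\Re\kappa\ge h-1$. This determines $\Sigma$.

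Let $\chi$ be a smooth real function equal to $0$ on $(-\infty,-h-1]$ and to $1$ on $[-h,\infty)$. We write $\chi$ also for $\chi(\Re\kappa)$ and put
\[
F^p(\kappa)=\chi f^+(\kappa)+(1-\chi)T(-\kappa)f^-(\kappa).
\]
For $\Re\kappa\le-h$ we have $F^p(-\kappa)=f^+(-\kappa)$ and $F^p(\kappa)=f^+(\kappa)+(1-\chi)R(-\kappa)f^+(-\kappa)$. Hence $F^p$ satisfies \eqref{dbar} with
\begin{equation}\label{rp}
r_p(\kappa)=\frac1{2\pi}\chi'(-\Re\kappa)R(\kappa),
\end{equation}
which is supported in $S$. By Lemma \ref{jost}, the coordinates of $F^p$ are bounded on $|\kappa|\ge1$ and tend to $(1,0)$ at infinity. Those of $\db F^p=\frac12\chi'\cdot(f^+(\kappa)-T(-\kappa)f^-(\kappa))$ belong to $L^2\cap L^\infty(-S)$. It follows from this and the same lemma that $r_p$ is a regularized reflection coefficient of $p$.

\begin{proposition}[existence of a regularized reflection coefficient]\label{prr}
Under Hypothesis \ref{hyp}, for every small $\delta>0$ there is a regularized reflection coefficient $r$ of $q$ such that
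\begin{equation}\label{close}
\|r-r_p\|_{L^2(S)}\lesssim\delta,\qquad |r(\kappa)|\lesssim\delta e^{-2L|\Re\kappa|}\quad\text{on }\Lambda,
\end{equation}
with constants independent of $\delta$. If $p,q$ are real, then $r(\bar\kappa)=\overline{r(\kappa)}$.
\end{proposition}

\begin{proof}
\emph{Step 1: local amplitudes.} Let $y_n=L+n$. For $n\ge1$, let $J_n^\pm(\kappa)$ be the values at $x=0$ of the Jost solutions for the function equal to $\sigma$ on $[-y_n,y_n]$ and to $0$ elsewhere. For large $\kappa$ with $\pm\Re\kappa\ge0$ put
\begin{equation}\label{Delta}
\Delta_n^\pm=F_1^p\,\frac{J_{n,2}^\pm}{J_{n,1}^\pm}-F_2^p=\frac{W(F^p,J_n^\pm)}{2\kappa J_{n,1}^\pm}.
\end{equation}
By Lemma \ref{jost}, $\Delta_n^\pm\to0$ at infinity, and $\Delta_n^\pm$ belongs to the Hardy space of square integrable holomorphic functions on a half-plane $\pm\Re\kappa>C_n$, where $C_n\ge h+1$. By the Paley--Wiener theorem,
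\[
\Delta_n^\pm(\kappa)=\int_0^\infty e^{\mp2\kappa y}B_n^\pm(y)\,dy,\qquad e^{-2C_ny}B_n^\pm\in L^2(0,\infty).
\]
If a function of this Hardy class is $O(e^{-2y|\Re\kappa|})$, then it stays in the class after multiplication by $e^{\pm2y\kappa}$, so its Laplace density vanishes on $(0,y)$. By \eqref{local}, the restriction of $B_n^\pm$ to $(0,y_n)$ is therefore unchanged if we continue $\sigma$ beyond $\pm y_n$ in any other way that is eventually constant. In particular, there are $B^\pm\in L^2_{\loc}[0,\infty)$ with $B^\pm=B_n^\pm$ on $(0,y_n)$ for all $n$. Applying \eqref{local} to $s$ and the truncated $\sigma$ shows in the same way that $B^\pm=0$ on $(0,L)$.

Take a smooth real partition of unity $(\vartheta_k)_{k\ge0}$ on $[0,\infty)$, with $\vartheta_0$ supported in $[0,y_2]$ and $\vartheta_k$ in $[y_k,y_{k+2}]$ for $k\ge1$. Define
\[
b_k^\pm(\kappa)=\int_0^\infty e^{\mp2\kappa y}\vartheta_k(y)B^\pm(y)\,dy,\qquad b_k=\chi b_k^++(1-\chi)b_k^- .
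\]
The function $b_k$ is smooth on $\C$ and holomorphic off $-S$. Since $\vartheta_kB^\pm$ is supported in $[y_k,y_{k+2}]$, the Riemann--Lebesgue lemma gives
\begin{equation}\label{bk}
e^{2y_k|\Re\kappa|}\big(|b_k|+|\db b_k|\big)\to0,\qquad\kappa\to\infty .
\end{equation}
Moreover, $\db b_k\in L^2(-S)$ by Plancherel's theorem. Also $b_k\in L^2(-\Lambda)$, because the Laplace transform is bounded on $L^2(0,\infty)$ and vertical lines meet $-\Lambda$ in sets of bounded length.

\emph{Step 2: summation.} The principal branch of $(d^3-\kappa^3)^{2/5}$ is holomorphic off the three rays $\kappa^3\ge d^3$, and its real part is at least $\cos(2\pi/5)|d^3-\kappa^3|^{2/5}$. Let $\varphi$ be its convolution with a nonnegative radial mollifier supported in the unit disc. Then $\varphi$ is smooth on $\C$ and holomorphic off $-\Lambda$, and for some $c>0$
\begin{equation}\label{phi}
\Re\varphi\ge\max(0,\,c|\kappa|^{6/5}-C),\qquad|\db\varphi|\lesssim1+|\kappa|^{6/5}.
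\end{equation}
Put $\beta_k=(1-e^{-\varepsilon_k\varphi})b_k$, so that
\[
\db\beta_k=(1-e^{-\varepsilon_k\varphi})\,\db b_k+\varepsilon_ke^{-\varepsilon_k\varphi}(\db\varphi)\,b_k .
\]
The first term is supported in $-S$ and the second in $-\Lambda$. By \eqref{phi}, the functions $1-e^{-\varepsilon\varphi}$ and $\varepsilon e^{-\varepsilon\varphi}\db\varphi$ are bounded uniformly in $\varepsilon\in(0,1]$. As $\varepsilon\to0$ they tend to zero locally uniformly, with all derivatives. By \eqref{bk} and dominated convergence we can choose $\varepsilon_k>0$ so small that
\begin{equation}\label{choice}
\sup_\C e^{2y_k|\Re\kappa|}\big(|\beta_k|+|\db\beta_k|\big)+\|\db\beta_k\|_{L^2}+\|\beta_k\|_{C^k(|\kappa|\le k)}\le\delta2^{-k}.
\end{equation}
Then $\beta=\sum_k\beta_k$ is smooth, is holomorphic off $-\Sigma$, vanishes at infinity, and
\begin{equation}\label{beta}
|\beta|+|\db\beta|\le2\delta e^{-2L|\Re\kappa|},\qquad\|\db\beta\|_{L^2}\le2\delta .
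\end{equation}
On $-\Lambda$ each $\db\beta_k$ decays faster than any exponential, by \eqref{phi}. By \eqref{geom} and \eqref{choice}, the terms with $k\ge n$ add up to at most $2\delta e^{-2y_n|\kappa|/3}$ there. Hence
\begin{equation}\label{super}
\db\beta=O(e^{-M|\kappa|})\quad\text{on }-\Lambda,\ \text{for every }M .
\end{equation}

\emph{Step 3: the $\db$-equation.} Put $F=F^p+\beta v_2$ and $D(\kappa)=W(F(\kappa),F(-\kappa))/2\kappa$. By \eqref{wr},
\[
D(\kappa)=1-\beta(\kappa)F_2^p(-\kappa)-\beta(-\kappa)F_2^p(\kappa)-\beta(\kappa)\beta(-\kappa).
\]
So $D\to1$ at infinity and $|D-1|\lesssim\delta$ for $|\kappa|\ge1$. The same bound holds for $|\kappa|\le1$ by the maximum principle, since $D$ is holomorphic in $|\kappa|<2$. Let $\delta$ be so small that $|D-1|\le1/2$. Define
\[
\gamma(\kappa)=-\frac{W(\db F(\kappa),F(-\kappa))}{2\kappa D(\kappa)}
=\frac{\db\beta(\kappa)\,F_2(-\kappa)+\beta(-\kappa)\,\db F_2^p(\kappa)}{D(\kappa)} .
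\]
The second equality uses $W(\db F^p(\kappa),F^p(-\kappa))=0$. The function $\gamma$ is smooth and supported in $-\Sigma$, and $\|\gamma\|_{L^2}+\|\gamma\|_{L^\infty}\lesssim\delta$. Put
\[
a=\exp\big(\pi^{-1}\mathcal C[\gamma(-\,\cdot\,)]\big),\qquad G=aF .
\]
Then $\db a=\gamma a$, so $a$ is smooth. By \eqref{cauchy}, $|a-1|\lesssim\delta$ and $a\to1$ at infinity.

By the choice of $\gamma$,
\begin{equation}\label{par}
W(\db G(\kappa),G(-\kappa))=0 .
\end{equation}
Consequently the odd function $W(G(\kappa),G(-\kappa))=2\kappa\,a(\kappa)a(-\kappa)D(\kappa)$ is entire, and by Liouville's theorem it equals $2\kappa$. Now \eqref{par} says that $\db G(\kappa)$ is a multiple of $G(-\kappa)$, which is \eqref{dbar}. Taking the Wronskian of \eqref{dbar} with $G(\kappa)$ identifies the coefficient:
\begin{equation}\label{r}
r(-\kappa)=-\frac{a^2}{\pi}\big(F_1\db F_2-F_2\db F_1\big)
=a^2\Big[r_p(-\kappa)-\frac1\pi\big(F_1^p\,\db\beta-\beta\,\db F_1^p\big)\Big].
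\end{equation}
Together with \eqref{beta} and \eqref{super}, this gives \eqref{close} and Definition \ref{defr}(1). If $p,q$ are real, every function constructed so far commutes with complex conjugation.

\emph{Step 4: asymptotics.} Let $|x|\le y_n$. For large $\kappa$ with $\pm\Re\kappa\ge0$ write $J=J_n^\pm$ and $\Delta=\Delta_n^\pm$. By \eqref{Delta},
\begin{equation}\label{split}
F=\frac{F_1}{J_1}\,J+(\beta-\Delta)v_2 .
\end{equation}
We claim that $\beta-\Delta=o(e^{-2y_n|\Re\kappa|})$ as $\kappa\to\infty$. Write
\[
\beta-\Delta=\sum_{k\ge n}\beta_k-\sum_{k<n}e^{-\varepsilon_k\varphi}b_k+\Big(\sum_{k<n}b_k-\Delta\Big).
\]
The first sum obeys the claim by \eqref{bk} and \eqref{choice}, and the second by \eqref{phi}. The last bracket is $o(1)$, which suffices when $|\Re\kappa|\le C_n+1$. When $\pm\Re\kappa\ge C_n+1$, it equals
\[
\int_{y_n}^\infty e^{\mp2\kappa y}\Big(\sum_{k<n}\vartheta_kB^\pm-B_n^\pm\Big)(y)\,dy,
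\]
and the claim follows from the Riemann--Lebesgue lemma.

Apply $a(\kappa)e^{\kappa x}U(x,\kappa)$ to \eqref{split}. On $[-y_n,y_n]$ the function $U(x,\kappa)J$ is a Jost solution, and $aF_1/J_1\to1$. By Lemma \ref{jost}, the coordinates of the first term tend to $(1,0)$. By \eqref{U} and the claim, those of the second are $o(e^{2(|x|-y_n)|\Re\kappa|})=o(1)$. Since $n$ is arbitrary, this proves Definition \ref{defr}(3).
\end{proof}

Smoothness of $q$ shows up as decay of $r$ on $S$.

\begin{proposition}\label{prreg}
Let $q\in H^j_{\loc}$, $j\ge0$. Take $L=1$ and $p=\zeta q$, where $\zeta\in C_c^\infty$ is real and equals $1$ on $[-1,1]$. Then $r$ in Proposition \ref{prr} can be chosen so that $\kappa^{j+1}r\in L^2(S)$. If $q\in C^\infty$, this can be arranged for all $j$ at once.
\end{proposition}

\begin{proof}
We first show that, for any compactly supported $p\in H^j$, the functions $\kappa^{j+1}R/T$ and $\kappa^{j+1}R_-/T$ are in $L^2$ on the lines $\Re\kappa=\xi\ge1$, locally uniformly in $\xi$. By reflection it is enough to treat $R$. Write the first component of $f^-(x,-\kappa)$ as $e^{\kappa x}m(x,\kappa)$. Then $m''+2\kappa m'=pm$, $m=1+O(1/\kappa)$ uniformly in $x$, and
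\begin{gather*}
m^{(i)}(x)=\int_{-\infty}^xe^{-2\kappa(x-y)}(pm)^{(i-1)}(y)\,dy,\qquad1\le i\le j+1,\\
(-2\kappa)^{j+1}R/T=\int_\R e^{2\kappa y}(pm)^{(j)}(y)\,dy .
\end{gather*}
Expand $(pm)^{(i-1)}$ as $p^{(i-1)}$ plus terms containing $m-1$ or derivatives of $m$. Apply Plancherel's theorem to the first term and Minkowski's inequality to the others. By induction on $i$, the $L^2$ norms of $m^{(i)}(x,\cdot)$ on the line are bounded in $x$. The same expansion in the second formula proves the assertion.

Now fix $n$. Take $\tilde\zeta\in C_c^\infty$ equal to $\zeta$ on $(-\infty,0]$ and to $1$ on $[0,y_n]$. Let $\tilde p=\tilde\zeta q$, with primitive equal to $s$ on $(-\infty,0]$. The potentials $p$ and $\tilde p$ have the same $f^-(\kappa)$, so \eqref{scat} gives
\[
\frac{W(f^+,\tilde f^+)}{2\kappa\tilde f_1^+}=\frac{\tilde R_--R_-}{T\tilde T\tilde f_1^+}.
\]
By Step 1 above, the Laplace density of the left side equals $B^+$ on $(0,y_n)$. The right side, multiplied by $\kappa^{j+1}$, is in $L^2$ on distant vertical lines. Hence $B^+\in H^{j+1}_{\loc}$, and likewise $B^-\in H^{j+1}_{\loc}$. Both vanish on $(0,1)$, so $\kappa^{j+1}\db b_k\in L^2(-S)$ for all $k$.

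We may thus add to \eqref{choice} the requirement $\|\kappa^{i}\db\beta_k\|_{L^2(-S)}\le2^{-k}$, with $i=j+1$, or with $i=k$ if $q$ is smooth. Since $|\db F_1^p(\kappa)|\lesssim|r_p(-\kappa)|$, the result follows from \eqref{r}.
\end{proof}

\section{The Marchenko operator and the inverse problem}

In this section we use only property (1) of Definition \ref{defr}. Choose a measurable square root of $r$ and set
\[
E(z,t,\kappa)=\sqrt{r(\kappa)}\,e^{4\kappa^3t-\kappa z},\qquad w=E^2=r(\kappa)e^{8\kappa^3t-2\kappa z}.
\]
For $t>0$ these functions have Gaussian decay on $\Sigma$, by \eqref{geom}. We define the Marchenko operator on $L^2(\Sigma)$ by
\[
(\M(z,t)g)(\kappa)=\int_\Sigma\frac{E(z,t,\kappa)E(z,t,\mu)}{\kappa+\mu}\,g(\mu)\,dA(\mu).
\]
It is symmetric for the bilinear form $\langle f,g\rangle=\int_\Sigma fg\,dA$, and $\partial_z\M=-\langle E,\cdot\rangle E$.

\begin{proposition}[properties of the Marchenko operator]\label{prM}
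For $z\in\C$ and $t>0$ the operator $\M(z,t)$ is trace class. It is entire in $z$ and smooth in $(z,t)$ in the trace norm. The function $\tau=\det(1+\M)$ satisfies Definition \ref{def}(1).
\end{proposition}

\begin{proof}
\emph{Trace class.} Take $\Psi\in C^\infty(\C)$ with $\Psi(\kappa)=1/\kappa$ for $|\kappa|\ge2$. Since $\db\Psi\in C_c^\infty$, the Fourier transform of $\Psi$ on $\R^2$ is a Schwartz function divided by the complex frequency. It is therefore integrable. By \eqref{geom}, $1/(\kappa+\mu)=\Psi(\kappa+\mu)$ on $\Sigma\times\Sigma$. Fourier inversion writes the kernel $f(\kappa)g(\mu)/(\kappa+\mu)$ as an integral of rank one kernels, and bounds its trace norm by $C\|f\|_{L^2}\|g\|_{L^2}$. As $E$ is an $L^2$-valued function, entire in $z$ and smooth in $(z,t)$, the first two assertions follow.

\emph{The KdV equation.} The Fredholm expansion reads
\begin{equation}\label{fred}
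\tau=\sum_{n\ge0}\frac1{n!}\int_{\Sigma^n}\det\Big[\frac1{\kappa_i+\kappa_j}\Big]_{i,j=1}^n\ \prod_{j=1}^nw(\kappa_j)\,dA(\kappa_j).
\end{equation}
By Hadamard's inequality its $n$th term is at most $n^{n/2}\|w\|_{L^1}^n/n!$. Hence $\tau$ is a locally Lipschitz function of $w\in L^1(\Sigma)$, and the series can be differentiated termwise. Let
\[
\mathcal H=\tau\tau_{zt}-\tau_z\tau_t+\tau\tau_{zzzz}-4\tau_z\tau_{zzz}+3\tau_{zz}^2 .
\]
If $r\,dA$ is replaced by a sum of $n$ point masses $c_j$ at points $\kappa_j$, then \eqref{fred} is the $n$-soliton $\tau$-function, and $\mathcal H=0$ by Hirota's theorem \cite{Hir}. This identity is polynomial in the $c_j$ and holomorphic in the $\kappa_j$, so it holds for complex parameters with $\kappa_i+\kappa_j\ne0$.

For our $r$, the part of $\mathcal H$ of degree $n$ in $r$ has the form $\int Q_n\prod_jr(\kappa_j)\,dA(\kappa_j)$ with $Q_n$ symmetric. Here $n!\,Q_n(\kappa_1,\dots,\kappa_n)$ is the coefficient of $c_1\cdots c_n$ in the soliton case, so $Q_n=0$. Thus $\mathcal H=0$, and
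\[
u_t-6uu_z+u_{zzz}=-2\partial_z(\mathcal H/\tau^2)=0 .
\]

\emph{Nontriviality.} Suppose that $\tau(\cdot,t)\equiv0$ for some $t>0$, and drop $t$ from the notation. Locally in $z$, the equation $(1+\M(z))g=0$ reduces to a finite holomorphic linear system whose determinant vanishes identically. So on some disc it has a holomorphic solution $g(z)\not\equiv0$. Differentiating gives
\[
(1+\M)g'=\langle E,g\rangle E .
\]
Pairing with $g$ yields $\langle E,g\rangle^2=0$. Thus $\langle E,g\rangle\equiv0$, and $g'$ is again a holomorphic solution. By induction $\langle E,g^{(k)}\rangle\equiv0$ for all $k$, and by Taylor's formula $\langle E(z),g(z_0)\rangle=0$ for all $z,z_0$ in the disc. Fix $z_0$ with $g_0=g(z_0)\ne0$. By analyticity, $\langle E(z),g_0\rangle=0$ for all $z\in\C$.

It follows that
\[
\Phi(\kappa)=e^{-\kappa z}\int_\Sigma\frac{E(z,\mu)g_0(\mu)}{\kappa+\mu}\,dA(\mu),\qquad\kappa\notin-\Sigma,
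\]
does not depend on $z$. This function is holomorphic off $-\Sigma$, and
\begin{equation}\label{g0}
g_0(\kappa)=-E(z_0,\kappa)e^{\kappa z_0}\Phi(\kappa)\quad\text{on }\Sigma .
\end{equation}
By \eqref{geom}, $\|E(z)\|_{L^2}\lesssim_te^{|z|^2/8t}$. The quadrant $\{\Re\kappa\ge0,\ \Im\kappa\ge2\}$ is at distance at least $1$ from $-\Sigma$. Choosing $z=4t\bar\kappa$ gives $|\Phi(\kappa)|\lesssim e^{-2t|\kappa|^2}$ on this quadrant. In the variable $(\kappa-2i)^2$, therefore, $\Phi$ is a bounded holomorphic function on a half-plane which decays exponentially on the boundary. Its logarithmic integral diverges, so it vanishes.

Hence $\Phi=0$ on the connected set $\{\Re\kappa>-h\}\setminus(-\Sigma)$, which contains $\Sigma\cap\{\Re\kappa>0\}$. By \eqref{g0}, $g_0$ is supported in the component of $\Lambda$ around $(-\infty,-d]$. Then $\Phi$ is holomorphic off the reflection of that component, a set with connected complement. So $\Phi\equiv0$ and $g_0=0$, a contradiction.
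\end{proof}

At $t=0$ the function $w$ need not be integrable, and we need a second form of the operator. Let $C_b(\Sigma)$ be the space of bounded continuous functions on $\Sigma$. For $w\in\mathcal X$ put
\[
\K\nu=\mathcal C(w\nu),\qquad\nu\in C_b(\Sigma).
\]
By \eqref{X}, $\|\K\|\lesssim\|w\|_{\mathcal X}$. The operator $\K$ is compact, by the Arzel\`a--Ascoli theorem if $w$ has compact support and by approximation in general.

\begin{lemma}\label{lemK}
Let $t>0$. Then $\tau(z,t)\ne0$ if and only if $1+\K(z,t)$ is invertible. In that case put
\[
\nu=(1+\K)^{-1}1,\qquad V=2\int_\Sigma w\nu\,dA .
\]
Then $u=\partial_zV$, and for each $\kappa\in\Sigma$ the function $\psi=e^{-\kappa z}\nu(z,t,\kappa)$ satisfies $\psi_{zz}=(u+\kappa^2)\psi$.
\end{lemma}

\begin{proof}
We have $\M(E\nu)=E\K\nu$, and every vector in the range of $\M$ has the form $E\nu$ with $\nu\in C_b(\Sigma)$. It follows that $1+\M$ and $1+\K$ have trivial kernels simultaneously, and that $(1+\M)^{-1}E=E\nu$. Therefore
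\[
\partial_z\log\tau=-\langle E,(1+\M)^{-1}E\rangle=-V/2 .
\]
Differentiating $\nu+\mathcal C(w\nu)=1$ in $z$ gives
\[
\nu_z+\mathcal C\big(w(\nu_z-2\mu\nu)\big)=0,\qquad
\nu_{zz}+\mathcal C\big(w(\nu_{zz}-4\mu\nu_z+4\mu^2\nu)\big)=0 .
\]
Subtract $2\kappa$ times the first identity from the second, and use $\kappa\,\mathcal Cg=\int g\,dA-\mathcal C(\mu g)$. The function $\omega=\nu_{zz}-2\kappa\nu_z$ then satisfies
\[
\omega+\mathcal C(w\omega)=2\int_\Sigma w(\nu_z-2\mu\nu)\,dA=\partial_zV=u .
\]
Hence $\omega\in C_b(\Sigma)$ and $\omega=u\nu$, which is the stated equation.
\end{proof}

\section{Proof of the main results}

We prove the two theorems together. Let $r$ be given by Proposition \ref{prr}. For Theorem \ref{thm1} we take $p=0$ and $L=0$, except in parts (2) and (3), where we use Proposition \ref{prreg}.

By Proposition \ref{prM}, formula \eqref{det} defines a function satisfying Definition \ref{def}(1). If $p,q$ are real, then $w(\bar\kappa)=\overline{w(\kappa)}$ for real $z$, so $\tau$ is real by \eqref{fred}. It remains to study the limits $t\downarrow0$ and $\delta\to0$.

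By Definition \ref{defr}(1), \eqref{geom} and dominated convergence,
\begin{equation}\label{cont}
(x,t)\mapsto w(x,t,\cdot)\ \text{ is continuous from }\R\times[0,\infty)\text{ to }\mathcal X .
\end{equation}
Let $y(x,\kappa)$ and $y^{[1]}(x,\kappa)$ be the components of the solution $Y$ in Definition \ref{defr}(3).

\begin{lemma}\label{lem0}
For every real $x$ the operator $1+\K(x,0)$ is invertible, and $\nu(x,0,\kappa)=e^{\kappa x}y(x,\kappa)$ on $\Sigma$.
\end{lemma}

\begin{proof}
Write $w=w(x,0,\cdot)$, which belongs to $L^2\cap L^\infty(\Sigma)$. Put $N=e^{\kappa x}y$ and $N^{[1]}=e^{\kappa x}y^{[1]}$. Since $U$ is entire and even in $\kappa$, \eqref{dbar} shows that both functions solve
\begin{equation}\label{dZ}
\db Z(\kappa)=-\pi w(-\kappa)Z(-\kappa).
\end{equation}
By Definition \ref{defr}(3), $N\to1$ and $N^{[1]}=O(\kappa)$ at infinity. Thus $N+\mathcal C(wN)$ is entire and tends to $1$. So $(1+\K)N=1$.

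Now let $(1+\K)\nu=0$. Extend $\nu$ to $\C$ as $-\mathcal C(w\nu)$. The extension is continuous, vanishes at infinity, and solves \eqref{dZ} in the sense of distributions. For $Z=N$ and $Z=N^{[1]}$, the function
\[
\nu(\kappa)Z(-\kappa)-\nu(-\kappa)Z(\kappa)
\]
is then entire, odd and $o(|\kappa|)$. Hence it is zero. The determinant of these two linear equations for $\nu(\kappa),\nu(-\kappa)$ is $\pm W(Y(x,\kappa),Y(x,-\kappa))=\pm2\kappa$. Therefore $\nu=0$, and the Fredholm alternative finishes the proof.
\end{proof}

\emph{Absence of poles for small $t$.} Fix $l>0$. By Lemma \ref{lem0} and \eqref{cont}, there is $t_0>0$ such that $1+\K$ is invertible on $[-l,l]\times[0,t_0]$. By Lemma \ref{lemK}, $\tau\neq0$ on $[-l,l]\times(0,t_0]$. Moreover, $\nu$ is a continuous $C_b(\Sigma)$-valued function on the closed rectangle.

\emph{Convergence as $t\downarrow0$.} Substituting $\nu=1-\mathcal C(w\nu)$ in the definition of $V$ gives
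\begin{equation}\label{V}
\frac V2=\int_Sw\,dA+\int_\Lambda w\,dA-\mathcal B(w,w\nu),\qquad
\mathcal B(f,g)=\int_\Sigma f\,\mathcal Cg\,dA .
\end{equation}
The symmetric form $\mathcal B$ extends boundedly to $\mathcal X\times\mathcal X$. If one argument is supported in $\Lambda$, this follows from \eqref{X}. If both are supported in $S$, it holds because convolution with $(\xi+i\eta)^{-1}$ in $\eta$ has norm at most $2\pi$ on $L^2(\R)$ for every $\xi>0$. So the last two terms in \eqref{V} are continuous on $[-l,l]\times[0,t_0]$.

For the first term, Plancherel's theorem on vertical lines gives
\begin{equation}\label{lin}
\Big\|\int_Se^{-2\kappa x}g(\kappa)\,dA\Big\|_{L^2(-l,l)}\lesssim_l\|g\|_{L^2(S)} .
\end{equation}
Also $e^{8\kappa^3t}r\to r$ in $L^2(S)$ as $t\downarrow0$. Hence $V(\cdot,t)$ converges in $L^2(-l,l)$ to some $V_0$, and $u(\cdot,t)\to V_0'$ in $H^{-1}(-l,l)$.

\emph{Identification of the limit.} By Definition \ref{defr}(3), we can fix $\kappa\in\Sigma$ so large that $y(x,\kappa)\ne0$ for $|x|\le l$. By Lemma \ref{lem0}, $\psi_t=e^{-\kappa x}\nu(x,t,\kappa)$ tends to $y(x,\kappa)$ uniformly on $[-l,l]$. By Lemma \ref{lemK}, $\psi_t$ is a linear combination of the two entries in the first row of the transfer matrix of \eqref{sys}, with $V(\cdot,t)$ in place of $\sigma$.

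The coefficients of this system converge in $L^1(-l,l)$. So the two entries converge uniformly to the corresponding entries for $V_0$, which are linearly independent. The coefficients of the linear combination therefore converge too, and
\[
y''=(V_0'+\kappa^2)y\quad\text{on }(-l,l).
\]
But also $y''=(q+\kappa^2)y$, and $y\in H^1(-l,l)$ has no zeros. Hence $V_0'=q$ on $(-l,l)$. Thus $u$ is a meromorphic solution of \eqref{kdv}.

\emph{Regular data.} Suppose that $\kappa^{j+1}r\in L^2(S)$. Then \eqref{cont} holds for $\partial_x^iw$ with $i\le j+1$. The $x$-derivatives of $\nu$, and of the last two terms in \eqref{V}, are then continuous on $[-l,l]\times[0,t_0]$ up to order $j+1$. By \eqref{lin}, the first term converges in $H^{j+1}(-l,l)$. So $u(\cdot,t)\to q$ in $H^j(-l,l)$.

If $\kappa^{j+1}r\in L^2(S)$ for all $j$, then $w$ is a smooth function on $\R\times[0,\infty)$ with values in $\mathcal X\cap L^1(\Sigma)$. So $V$ is smooth up to $t=0$. This completes the proof of Theorem \ref{thm1}.

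\emph{The limit $\delta\to0$.} Let $w_p,\M_p,\K_p,\nu_p,V_p$ be the objects built from $r_p$. On $S\times S$ we have $(\kappa+\mu)^{-1}=\int_0^\infty e^{-(\kappa+\mu)y}dy$. This factors $\M_p$ into two Hilbert--Schmidt operators. Their product in the reverse order has the kernel $\int_Sw_p(\kappa)e^{-\kappa(x+y)}dA$, which equals \eqref{hankel} by \eqref{rp} and Cauchy's theorem. Hence $\det(1+\M_p)=\tau_p$.

By \eqref{close} and \eqref{geom}, $\|w-w_p\|_{L^1}\lesssim\delta$ uniformly on compact subsets of $\C\times(0,\infty)$. Since \eqref{fred} is locally Lipschitz in $w$, part (1) of Theorem \ref{thm2} follows.

Under the assumptions of part (2), $1+\K_p$ is invertible on $[-l,l]\times[0,t_0]$. For $t>0$ this is Lemma \ref{lemK}, and for $t=0$ it is Lemma \ref{lem0} applied to $p$. By compactness the inverses are uniformly bounded. Since $e^{-2(L-l)|\Re\kappa|}$ is integrable over $\Lambda$, \eqref{close} gives $\|w-w_p\|_{\mathcal X}\lesssim\delta$ on this rectangle. For small $\delta$ the operator $1+\K$ is therefore invertible there, and $\sup_\Sigma|\nu-\nu_p|\lesssim\delta$. By \eqref{V} and \eqref{lin},
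\[
\sup_{0<t\le t_0}\|V(\cdot,t)-V_p(\cdot,t)\|_{L^2(-l,l)}\lesssim\delta .
\]
This completes the proof of Theorem \ref{thm2}.\qed

\section{Discussions, corollaries, and open problems}

\subsection{Discussions}

\begin{remark}
Suppose that $q$ vanishes near $+\infty$, and take $p=q$ on $(-1,\infty)$. Then $B^+=0$, and $r$ is supported in the right half-plane. As in Section 5, the determinant in \eqref{det} is then that of a Hankel operator on $L^2(0,\infty)$, and $u(x,t)\to0$ as $x\to+\infty$. In this case we keep the form of the solution found in \cite{Ry10,GRR}, with no condition at $-\infty$. The half-strip of $\Lambda$ around the negative axis is needed only to accommodate the behavior of $q$ at $+\infty$.
\end{remark}

\begin{remark}
Several ingredients have precedents. Kotani \cite{Kot}, following Sato, Segal and Wilson, merges the two Weyl functions into one function of $\kappa$, and \cite{KKZ} extends this to some operators that are unbounded below. Those works use the true Weyl functions, whereas our $F$ only matches their asymptotics. Soliton formulas with the sum replaced by an integral appear in \cite{Mar88}, and dressings with spectral parameters of both signs in \cite{DZZ}. A $\db$-representation of the Marchenko kernel is used in \cite{Ry13}. What is new here is the summation in Proposition \ref{prr}. The exponent $6/5>1$ in \eqref{phi} makes the errors invisible at $t=0$, and the position of $\Lambda$ makes them decay for $t>0$.
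\end{remark}

\subsection{Corollaries}

\begin{corollary}\label{cor1}
Let $q\in L^1_{\loc}$ be real, and let $l,t_0>0$ be arbitrary. Then \eqref{kdv} has a real meromorphic solution without poles in $[-l,l]\times(0,t_0]$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm2}(2) with $p$ equal to $q$ on $(-l-1,l+1)$ and to zero elsewhere.
\end{proof}

\begin{corollary}\label{cor2}
Assume Hypothesis \ref{hyp}. For every compact set in $\C\times(0,\infty)$, the problem \eqref{kdv} has meromorphic solutions that are free of poles and arbitrarily small on that set. Every $q$ has more than one meromorphic solution. In particular, there are nonzero real meromorphic solutions with initial value $0$.
\end{corollary}

\begin{proof}
For the first statement use Theorem \ref{thm2}(1) with $p=0$, for which $\tau_p=1$, together with Cauchy's estimates. For the others use it also with a real $p\neq0$. Then $u_p\not\equiv0$, since $u_p(\cdot,t)\to p$, so the two families have different limits.
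\end{proof}

Cohen and Kappeler \cite{CK} constructed a nonzero smooth solution with zero initial value in a domain $0<t<H(x)$. Corollary \ref{cor2} gives such solutions, meromorphic on all of $\C$ for all $t>0$, and extends the non-uniqueness to every initial value.

\subsection{Open problems}

\begin{enumerate}
\item For a complex solution, the zeros of $\tau$ in $\R\times(0,\infty)$ are expected to be generically isolated. Does every $q$ admit a complex meromorphic solution with no real poles at all?
\item Our solutions are smooth in $t$. Can they be chosen meromorphic in $(z,t)$ jointly for $\Re t>0$? The Gaussian decay of $w$ on $S$ does not suffice for this.
\item We expect the construction to extend to the higher KdV flows, with more rays in $\Lambda$. We have not carried this out.
\end{enumerate}

\end{document}
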